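\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ergodic Bipartition for Randomly Coupled Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the ergodic bipartition conjecture for an arbitrary local Hamiltonian on $n$ qubits that is perturbed by a sum of $\mathrm{poly}(n)$ random product operators. Every bulk eigenvector agrees with an explicit Gaussian vector on any prescribed family of Lipschitz observables, and the family may be nearly exponentially large in the dimension of the Hilbert space. This determines the entanglement spectrum across every cut, including balanced ones. The proof first excludes large Schmidt coefficients by a small ball estimate, and then bounds the averaged density of an eigenvector smoothed by Gaussian noise. As an application, we show that spin chains perturbed in this way satisfy Huang's conjectured formula for the average eigenstate entanglement entropy, including its constant term, in the limit of weak perturbation.
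\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $H$ be a Hermitian operator on $\mathbb{C}^{d_A}\otimes\mathbb{C}^{d_B}$ and let $\psi$ be a unit eigenvector. Viewed as a $d_A\times d_B$ matrix, $\psi$ has singular values $s_1\geq s_2\geq\cdots$, called its Schmidt coefficients. Its entanglement entropy is
\begin{align}
S_A(\psi)=-\sum_j s_j^2\log s_j^2 .
\end{align}
Suppose that $H=H_A+H_B+H_{AB}$, where $H_A$ and $H_B$ act on one factor each and have eigenvalues $a_i$ and $b_j$. The \emph{ergodic bipartition conjecture} asserts that, for chaotic $H$, the matrix $\psi$ written in the eigenbases of $H_A$ and $H_B$ behaves like
\begin{align}
\psi_{ij}\approx P(a_i+b_j)^{1/2}\,\xi_{ij}. \label{ansatz}
\end{align}
Here the $\xi_{ij}$ are independent standard Gaussians and $P$ is a window concentrated near the eigenvalue. The conjecture is due to Deutsch \cite{deutsch2010}, and was developed by Lu and Grover \cite{lugrover} and by Murthy and Srednicki \cite{murthy}. It is a many-body counterpart of Berry's random wave conjecture \cite{berry}.

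We prove it for Hamiltonians of the form
\begin{align}
H=H_0+V,\qquad V=\frac{1}{\sqrt k}\sum_{i=1}^k X_i\otimes Y_i . \label{model}
\end{align}
For the moment, let $H_0$ be any local Hamiltonian on $n$ qubits, let the $X_i$ be GUE matrices on one half of the qubits, and let the $Y_i$ be random Pauli strings on the other half. Roughly, our theorem says that once $k$ exceeds a fixed polynomial in $n$, with high probability every bulk eigenvector $\psi$, with eigenvalue $\lambda$, satisfies
\begin{align}
\max_{F\in\cF}\big|F(\psi)-\EE F(W_\lambda)\big|\leq \frac{1}{\mathrm{poly}(n)}. \label{informal}
\end{align}
The vector $W_\lambda$ is Gaussian, with covariance a Lorentzian function of $H_0$, and $\cF$ is any prescribed family of $\exp(2^n/\mathrm{poly}(n))$ functions with Lipschitz constant one. No chaos is assumed of $H_0$. The exact statement is Theorem~\ref{thm:main}.

The most specific prediction drawn from \eqref{ansatz} concerns the constant term in the entropy. A uniformly random unit vector has entropy $\log d_A-d_A/(2d_B)+o(1)$ when $d_A\leq d_B$, which is Page's value \cite{page}. Huang \cite{huang2019} conjectured that eigenstates of a chaotic spin chain fall short of this by a universal amount. For a block $A$ of $\ell=fn$ qubits with $f\leq1/2$, the average over all eigenstates should be
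\begin{align}
\overline{S}_A=\ell\log2+\frac12\log(1-f)-\frac{2}{\pi}\,\mathbf{1}_{\{f=1/2\}}+o(1). \label{huang}
\end{align}
He obtained \eqref{huang} by assuming that eigenstates may be replaced by random vectors. Deviations from Page's value have since been studied numerically \cite{kliczkowski,rodriguez}, but the rigorous results are much coarser than \eqref{huang}. Huang proved upper bounds showing that a deficit is present \cite{huang2019,huang2022}. Keating, Linden and Wells \cite{klw} proved that blocks of fixed size are almost maximally entangled in most eigenstates of translation-invariant chains with simple spectrum. For the SYK model, Nanda and Wang \cite{nanda} recently proved that the entropy of every eigenstate is of order $n$.

The idea of inducing chaos by a random perturbation goes back to Deutsch \cite{deutsch1991}, and the closest rigorous work concerns the case where $V$ is a Wigner matrix on the whole space. Benigni \cite{benigni} showed that eigenvector entries are then asymptotically Gaussian, with a Lorentzian variance profile. Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{cehk} proved eigenstate thermalization, that is, concentration of $\langle\psi,O\psi\rangle$ for a deterministic $O$. Cipolloni, Erd\H{o}s and Henheik \cite{ceh} have extended this to general $H_0$ and coupling strengths. For a single observable, these results have far smaller errors than \eqref{informal}. They do not, however, identify the Schmidt coefficients across a balanced cut, which depend on the joint fluctuations of $2^n$ such overlaps. Moreover, a Wigner matrix is a sum of no fewer than $2^n$ product operators across that cut, whereas a few-body interaction is a sum of polynomially many. The model \eqref{model} shares the latter feature, and its entries are strongly dependent as a result. To our knowledge, \eqref{informal} has not previously been shown even for a full GUE perturbation.

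We stress that \eqref{model} is a random model, and that the operators $X_i$ and $Y_i$ are not local within their halves. The conjectures for a fixed deterministic local Hamiltonian remain open.

The spectral information that we need comes from the following theorem of Bandeira, Boedihardjo and van Handel. Existence and uniqueness of the solution to \eqref{dyson} are proved in \cite{hrs}.

\begin{lemma}\label{lem:BBvH}\cite[Theorem 2.8]{bbvh}
Let $H_0$ be a Hermitian matrix and let $V$ be a centered Gaussian Hermitian matrix. Let $v^2$ be the operator norm of the covariance matrix of the entries of $V$. For a matrix $Z$ with $\Im Z>0$, let $\mathcal{M}(Z)$ be the unique solution with positive imaginary part of
\begin{align}
-\mathcal{M}^{-1}=Z-H_0+\EE[V\mathcal{M}V]. \label{dyson}
\end{align}
Then
\begin{align}
\big\|\EE(H_0+V-Z)^{-1}-\mathcal{M}(Z)\big\|\leq v^2\,\|\EE V^2\|\,\|(\Im Z)^{-5}\|.
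\end{align}
\end{lemma}

The proof of \eqref{informal} rests on the observation that $V$ acts almost like a full GUE matrix on any fixed vector that has no large Schmidt coefficients. We first show that eigenvectors are close to such vectors. This combines the use of minors, as in Erd\H{o}s, Schlein and Yau \cite{esy}, with nets and small ball bounds in the manner of Rudelson and Vershynin \cite{rv}. We then compute the density of the Gaussian vector $(H-z)^{-1}\xi$, averaged over $H$. This is a regularized form of the Kac--Rice formula for eigenvectors (cf.~\cite{fyodorov}), and it shows that atypical vectors carry exponentially little mass. Finally, a single atypical eigenvector would force them to carry more, by the Gaussian shift argument familiar from the dual Sudakov inequality \cite[Section 3.3]{lt}. The strategy of smoothing an eigenvector by a Gaussian wave and applying a first moment bound was used for random regular graphs by Backhausz and Szegedy \cite{bs}.

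\subsection*{Organization}
Section~\ref{sec:Notation} defines the model and the Gaussian waves, and records three auxiliary propositions whose proofs are deferred to the appendix. Section~\ref{sec:Main} contains the main theorem and its consequences for entanglement. Section~\ref{sec:Huang} derives \eqref{huang} for weakly perturbed chains.

\section{Notation and Definitions}\label{sec:Notation}

Fix integers $N\geq M\geq2$ and put $D=NM$. We identify $\cH=\mathbb{C}^N\otimes\mathbb{C}^M$ with the $N\times M$ matrices, with inner product $\langle x,y\rangle=\tr x^*y$. After transposing the second factor, $A\otimes B$ is the operator $x\mapsto AxB$. For a matrix $x$ we write $s_j(x)$ for its singular values in decreasing order, and $|x|$, $\|x\|$, $\|x\|_4$ for its Hilbert--Schmidt, operator and Schatten $4$-norms. For operators on $\cH$ the Hilbert--Schmidt norm is written $\|\cdot\|_{\HS}$, and
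\begin{align}
\|T\|_\pi=\inf\Big\{\sum_j\|A_j\|\,\|B_j\| \;:\; T=\sum_jA_j\otimes B_j\Big\}.
\end{align}
Thus $\|T\|\leq\|T\|_\pi$ and $\|Tx\|_4\leq\|T\|_\pi\|x\|_4$. A Hamiltonian with $n$ bounded few-qubit terms has $\|\cdot\|_\pi=O(n)$.

The normalized trace in any dimension is $\tau$. The normalized partial trace $\tau_1$ is defined by $\tau_1(A\otimes B)=\tau(A)B$, and it does not increase operator norms. Throughout, $\xi$ is a standard complex Gaussian vector in $\cH$, so that $\EE|\xi|^2=D$, and it is independent of everything else. Logarithms are natural. Except in Section~\ref{sec:Huang}, the letter $C$ and the notation $O(\cdot)$ refer to absolute constants.

If $w$ is a centered circular Gaussian $N\times M$ matrix with covariance at most $b\,\I/D$, then adding an independent Gaussian turns it into $\sqrt{b/D}\,\xi$. Jensen's inequality therefore gives
\begin{align}
\EE\|w\|_4^4\leq \frac{b^2}{D^2}\,NM(N+M)\leq \frac{2b^2}{M}. \label{fourth}
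\end{align}

\begin{definition}
A random coupling with $k$ terms is an operator $V$ as in \eqref{model}, built from independent matrices as follows. The $X_i$ are $N\times N$ GUE matrices with entries of variance $1/N$. The $Y_i$ are identically distributed $M\times M$ Hermitian matrices with $\|Y_i\|\leq2$ and $\EE[Y_iBY_i]=\tau(B)\I$ for every $B$.
\end{definition}

When $M$ is a power of two, uniformly random Pauli strings are an admissible choice of $Y_i$. From now on $H_0$ is a deterministic Hermitian operator on $\cH$, $H=H_0+V$, and $G(z)=(H-z)^{-1}$.

Let $\mu$ be the spectral distribution of $H_0$, and let $\nu$ be its free convolution with the standard semicircle law. For $\Im z>0$, put
\begin{align}
m(z)=\int\frac{d\nu(x)}{x-z},\qquad \omega(z)=z+m(z),\qquad R(z)=(H_0-\omega(z))^{-1},
\end{align}
and let $U(z)=\int\log|x-z|\,d\nu(x)$. By Biane's work \cite{biane}, we have $m=\tau(R)$, the function $m$ extends continuously to the real axis, and $\nu$ has density $\pi^{-1}\Im m$.

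\begin{definition}
The bulk at level $Q$ is the set $\cB_Q=\{\lambda\in\mathbb{R}:\Im m(\lambda)\geq1/Q\}$. If $\Im z>0$ or $z\in\cB_Q$, the Gaussian wave at $z$ is
\begin{align}
W_z=D^{-1/2}R(z)\,\xi .
\end{align}
\end{definition}

Taking imaginary parts in $m=\tau(R)$ shows that, for $\lambda\in\cB_Q$,
\begin{align}
\EE|W_\lambda|^2=1,\qquad \operatorname{Var}\big(|W_\lambda|^2\big)\leq Q^2/D. \label{waveNorm}
\end{align}
We will use the following standard properties of $m$.

\begin{proposition}\label{prop:free}
On the upper half-plane, $|m|\leq1$, $\Re\omega'>0$ and $|m'|\leq 1/(2(\Im m)^2)$. Moreover,
\begin{align}
2U(z)=\int\log|x-\omega(z)|^2\,d\mu(x)+\Re\big(m(z)^2\big). \label{potential}
\end{align}
In particular, $(\Im m)^3$ is $\frac32$-Lipschitz. If $Q\geq2$ and $\lambda\in\cB_Q$, then on the half-disc $\{|z-\lambda|\leq Q^{-4},\ \Im z\geq0\}$ we have $\Im m\geq1/(2Q)$, and $\omega$ is $3Q^2$-Lipschitz there.
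\end{proposition}

The matrices $Y_i$ enter the argument only through the maps
\begin{align}
\Psi(B)=\frac1k\sum_{i=1}^kY_iBY_i,\qquad \Psi_0(B)=\Psi(B)-\tau(B)\I .
\end{align}

\begin{definition}
The map $\Psi$ is $\varepsilon$-mixing if $|\Psi_0(B)|\leq\varepsilon|B|$ for every $B$, and if $\|\Psi_0(B)\|\leq\varepsilon$ both for $B=\I$ and for every $B=\tau_1((H_0-w)^{-1})$ with $\Im w\geq\varepsilon$.
\end{definition}

\begin{proposition}\label{prop:mixing}
If $0<\varepsilon\leq1$ and $\|H_0\|\leq1/\varepsilon$, then $\Psi$ is $\varepsilon$-mixing with probability at least $1-C\varepsilon^{-8}M^2\exp(-k\varepsilon^4/C)$.
\end{proposition}

\begin{proposition}\label{prop:resolvent}
Let $1/N\leq\varepsilon\leq1$, and condition on matrices $Y_i$ for which $\Psi$ is $\varepsilon$-mixing. Then $\|\EE V^2\|\leq 2$ and $\PP\{\|V\|>u\}\leq2De^{-u^2/4}$. Every real function $h$ that is $L$-Lipschitz for $\|\cdot\|_{\HS}$ satisfies
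\begin{align}
\PP\{|h(V)-\EE h(V)|>u\}\leq2\exp\Big(-\frac{u^2}{4\varepsilon L^2}\Big). \label{conc}
\end{align}
Finally, if $y=\Im z\geq2\varepsilon$, then
\begin{align}
\|\EE G(z)-R(z)\|\leq C\varepsilon\,(y^{-2}+y^{-5}). \label{meanG}
\end{align}
\end{proposition}

\section{Main Results}\label{sec:Main}

We begin with the comparison between eigenvectors and Gaussian waves. Statements about entanglement then follow by choosing the observables.

\subsection{Gaussian Behavior of Bulk Eigenvectors}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $V$ be a random coupling with $k$ terms, and suppose that
\begin{align}
Q\geq\max\{C_0,\ \log N,\ \|H_0\|_\pi\},\qquad \min\{k,N\}\geq Q^{C_0}. \label{hyp}
\end{align}
Let $\cF$ be a deterministic family of at most $\exp(D/Q^5)$ real $1$-Lipschitz functions on $\cH$. With probability at least $1-e^{-Q}$, every unit eigenvector $\psi$ of $H_0+V$ whose eigenvalue $\lambda$ lies in $\cB_Q$ satisfies
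\begin{align}
\max_{F\in\cF}\big|F(\psi)-\EE F(W_\lambda)\big|\leq\frac1Q. \label{mainIneq}
\end{align}
\end{theorem}

\begin{remark}
The exponents below are chosen for ease of checking, and the resulting $C_0$ is large.
\end{remark}

For a local Hamiltonian on $n$ qubits, $Q$ can be any sufficiently large power of $n$, and then $k$ need only be polynomial in $n$. Replacing $H_0$ by $H_0/g$ shows that the same is true of $H_0+gV$ for an inverse polynomial $g$. The restriction to the bulk costs little. Indeed, $\nu$ is supported in $[-\|H_0\|-2,\|H_0\|+2]$, so the complement of $\cB_Q$ has $\nu$-measure at most $(2\|H_0\|+4)/(\pi Q)$.

The size of $\cF$ is optimal up to the power of $Q$ in the exponent. To see this, take $F(x)=\Re\langle u,x\rangle$, with $u$ ranging over a $\frac12$-net of the unit sphere of cardinality at most $5^{2D}$. Then \eqref{mainIneq} fails for every unit vector.

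\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\begin{align}
\kappa=Q^{-80},\qquad \eta=\kappa^3,\qquad \varepsilon=\eta^7 .
\end{align}
We take $C_0\geq8400$, so that $k,N\geq\varepsilon^{-5}$, and large enough that $Q$ exceeds the absolute constants that arise. By Proposition~\ref{prop:mixing}, $\Psi$ is $\varepsilon$-mixing except with probability $e^{-2Q}$. We fix such $Y_i$ for the rest of the proof.

Let $\Lambda=\eta\mathbb{Z}\cap[-2Q,2Q]$, and let $\Lambda'$ consist of the points of $\Lambda$ within distance $\eta$ of $\cB_Q$. Let $\cE$ be the event that $\|V\|\leq Q$ and that, for all $z\in\Lambda+i\kappa$,
\begin{align}
|\tau(G(z))-m(z)|\leq\kappa,\qquad \Big|\frac1D\log|\det(H-z)|-U(z)\Big|\leq\kappa. \label{eventE}
\end{align}
The first difference has mean of modulus at most $\kappa/2$ by \eqref{meanG}. So does the second, because it equals $-\int_0^\infty\Im(\tau(G)-m)(z+iy)\,dy$. Both are $D^{-1/2}\kappa^{-2}$-Lipschitz functions of $V$. Proposition~\ref{prop:resolvent} and a union bound give $\PP(\cE^c)\leq e^{-2Q}$.

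\medskip\noindent\emph{Step 1: Large Schmidt coefficients carry little mass.}
We claim that on $\cE$, outside an event of probability $e^{-2Q}$, every unit eigenvector with eigenvalue in $\cB_Q$ satisfies
\begin{align}
\sum_{r/2<j\leq r}s_j(\psi)^2\leq Q^2\eta\qquad\text{for all integers }1\leq r\leq\eta^3M/2. \label{dyadic}
\end{align}

Fix such an $r$ and a point $z\in\Lambda'+i\eta$. Call $(\Pi,y)$ an admissible pair if $\Pi$ is an orthogonal projection of rank $r$ on $\mathbb{C}^N$, and $y\in\cH$ satisfies $\Pi y=y$, $|y|\leq1$ and $\sum_{r/2<j\leq r}s_j(y)^2\geq Q^2\eta$. Write
\begin{align}
\Pi^\perp=(\I-\Pi)\otimes\I,\qquad H^\perp=\Pi^\perp H\Pi^\perp,\qquad G^\perp=\Pi^\perp(H^\perp-z)^{-1}\Pi^\perp .
\end{align}
We first prove that each fixed admissible pair satisfies
\begin{align}
\PP\{|G^\perp Hy|\leq3\}\leq3e^{-rN/\eta}. \label{smallball}
\end{align}

Let $\rho$ be the part of the spectral decomposition of $y^*y$ with indices $r/2<j\leq r$. Then $\rho\leq y^*y$, $Q^2\eta\leq\tr\rho\leq1$ and $|\rho|^2\leq2/r$. Put $t=\eta^3/r$, and let $B=\min\{\Psi(\rho),t\}$ in the sense of functional calculus. We have $\tau(\rho)\leq1/M\leq t/2$, and $(x-t/2)_+\leq x^2/(2t)$ for all real $x$. Hence
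\begin{align}
\tr(\Psi(\rho)-B)\leq\frac{|\Psi_0(\rho)|^2}{2t}\leq\frac{\varepsilon^2}{\eta^3}\leq\varepsilon,\qquad \tr B\leq\tr(\rho\,\Psi(\I))\leq2 .
\end{align}
Consider the functional $\Phi(T)=N^{-1}\Im\tr((\I\otimes B)T)=\Im\tr(B\,\tau_1(T))$. The mixing property and Proposition~\ref{prop:free} give
\begin{align}
\Phi(R(z))\geq\Im\tr\big(\rho\,\Psi(\tau_1(R(z)))\big)-\frac{\varepsilon}{\eta}\geq\frac{Q\eta}{2}-\varepsilon-\frac{\varepsilon}{\eta}.
\end{align}
By \eqref{meanG}, $\EE\Phi(G(z))=\Phi(R(z))+O(\eta^2)$. Since $\|\I\otimes B\|_{\HS}^2\leq2Nt$, the function $V\mapsto\Phi(G(z))$ has squared Lipschitz constant at most $2t/(N\eta^4)=2/(rN\eta)$. By \eqref{conc}, it is within $\eta$ of its mean except with probability $2e^{-rN/\eta}$. Also, $G(z)-G^\perp$ vanishes on the range of $(H-z)\Pi^\perp$, so its rank is at most $rM$. It follows that
\begin{align}
|\Phi(G(z))-\Phi(G^\perp)|\leq\frac{t}{N}\cdot rM\cdot\frac2\eta\leq2\eta^2 .
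\end{align}
Altogether, $\Phi(G^\perp)\geq20\eta$ except with probability $2e^{-rN/\eta}$.

Now condition on the blocks $(\I-\Pi)X_i(\I-\Pi)$, which determine $G^\perp$. The vector $\Pi^\perp Vy$ depends only on the independent blocks $(\I-\Pi)X_i\Pi$. It is a circular Gaussian vector with covariance $N^{-1}(\I-\Pi)\otimes\Psi(y^*y)$. As $\Psi(y^*y)\geq B$, the vector $G^\perp Hy$ is a translate of a circular Gaussian vector whose covariance dominates
\begin{align}
\Sigma=N^{-1}G^\perp(\I\otimes B)(G^\perp)^* .
\end{align}
Here $\tr\Sigma=\Phi(G^\perp)/\eta$, and $\|\Sigma\|\leq1/\beta$ for $\beta=rN/\eta$. When $\tr\Sigma\geq20$, Markov's inequality applied to $\exp(-\beta|G^\perp Hy|^2)$ bounds the conditional probability of $\{|G^\perp Hy|\leq3\}$ by
\begin{align}
e^{9\beta}\det(\I+\beta\Sigma)^{-1}\leq\exp\big(9\beta-\tfrac12\beta\tr\Sigma\big)\leq e^{-\beta}.
\end{align}
This proves \eqref{smallball}.

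Each admissible pair has the form $(TT^*,Ty')$, where $T$ is an $N\times r$ isometry and $y'$ is an $r\times M$ matrix with $|y'|\leq1$. Choose a maximal $N^{-1}$-separated set of such parameters $(T,y')$ for the norm $\max\{\|T\|,|y'|\}$. Its cardinality is at most $(3N)^{4rN}\leq e^{8rNQ}$. By \eqref{smallball}, outside an event of probability $e^{-2Q}$ we have $|G^\perp Hy|>3$ at all these points, for all $r$ and $z$. On $\cE$, the map $(T,y')\mapsto G^\perp Hy$ is $CQ^2\eta^{-2}$-Lipschitz. Since $N\geq\eta^{-7}$, we get $|G^\perp Hy|>2$ for \emph{every} admissible pair.

Suppose that $H\psi=\lambda\psi$ with $\lambda\in\cB_Q$, and that \eqref{dyadic} fails for some $r$. Let $\Pi$ project onto the first $r$ left singular vectors of $\psi$, and let $y=\Pi\psi$. This pair is admissible, and the eigenvalue equation gives $\Pi^\perp Hy=-(H^\perp-\lambda)\Pi^\perp\psi$. Choosing $z\in\Lambda'+i\eta$ with $|\Re z-\lambda|\leq\eta$, we find
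\begin{align}
|G^\perp Hy|\leq\sup_{x\in\mathbb{R}}\frac{|x-\lambda|}{|x-z|}\leq\sqrt2 .
\end{align}
This contradiction proves \eqref{dyadic}.

Let $r_0$ be the largest power of two not exceeding $\eta^3M/2$, with $r_0=0$ if there is none. Let $\psi^\flat$ be obtained from $\psi$ by removing its $r_0$ largest singular values. Summing \eqref{dyadic} over at most $2Q$ powers of two, and using $s_{r_0+1}^2\leq1/(r_0+1)$, we obtain
\begin{align}
|\psi-\psi^\flat|^2\leq2Q^3\eta,\qquad M\|\psi^\flat\|_4^4\leq4\eta^{-3}. \label{flat}
\end{align}

\medskip\noindent\emph{Step 2: The averaged density.}
Fix $x_0\in\Lambda'$, and put $z=x_0+i\kappa$ and $\sigma^2=\kappa^{3/2}$. Given $H$, the vector $\sigma D^{-1/2}G(z)\xi$ has density
\begin{align}
p_H(v)=\Big(\frac{D}{\pi\sigma^2}\Big)^D|\det(H-z)|^2\exp\Big(-\frac{D}{\sigma^2}|(H-z)v|^2\Big). \label{pH}
\end{align}
We will bound $\EE[\mathbf{1}_{\cE}\,p_H(v)]$ on the set
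\begin{align}
\mathcal{T}=\big\{v\in\cH:\ \big||v|^2-1\big|\leq10Q^{-20},\ \ M\|v\|_4^4\leq\eta^{-4}\big\}.
\end{align}

Regard $\cH$ as $\mathbb{R}^{2D}$, with inner product $(u,v)=\Re\langle u,v\rangle$. For fixed $v\in\mathcal{T}$, write the covariance of the Gaussian vector $Vv$ as $\Gamma/(2D)$. The identity $\EE[\tr(X_iA)\tr(X_iA')]=N^{-1}\tr(AA')$ gives
\begin{align}
(u,\Gamma u)=M\tr\big(u^*u\,\Psi(v^*v)\big)+M\Re\tr\big(u^*v\,\Psi(u^*v)\big). \label{Gamma}
\end{align}
Replacing $\Psi(\cdot)$ by $\tau(\cdot)\I$ yields the form $(u,\Gamma_0u)=|u|^2|v|^2+\Re(\langle u,v\rangle^2)$, which corresponds to a full GUE matrix. The eigenvalues of $\Gamma_0$ are $0$, $2|v|^2$, and $|v|^2$ with multiplicity $2D-2$. By the mixing property,
\begin{align}
|(u,(\Gamma-\Gamma_0)u)|&\leq2\varepsilon M\|u\|_4^2\|v\|_4^2, \label{formBound}\\
\|\Gamma-\Gamma_0\|_{\HS}&\leq\varepsilon M\big(\sqrt{2N}+\sqrt{2M}\big)\|v\|_4^2\leq2\sqrt{2D}\,\eta^5. \label{HSBound}
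\end{align}
To check \eqref{HSBound}, note that the first term of $\Gamma-\Gamma_0$ is $u\mapsto Mu\Psi_0(v^*v)$, whose real Hilbert--Schmidt norm is $M\sqrt{2N}\,|\Psi_0(v^*v)|$. The second is $ML^{\mathsf T}\Theta L$, where $\|\Theta\|\leq\varepsilon$ and $L$ is the real-linear map $u\mapsto u^*v$, for which $\|L\|_4^4=2M\|v\|_4^4$.

Let $y=(H_0-z)v$. We bound the determinant in \eqref{pH} by \eqref{eventE}, and then drop the indicator of $\cE$. What remains is a convolution of two Gaussian laws, so
\begin{align}
\EE[\mathbf{1}_{\cE}\,p_H(v)]\leq\Big(\frac D\pi\Big)^D\,\frac{\exp\big(2D(U(z)+\kappa)-D\,(y,(\sigma^2+\Gamma)^{-1}y)\big)}{\det(\sigma^2+\Gamma)^{1/2}}. \label{annealed}
\end{align}
Since $\Gamma$ and $\Gamma_0$ are positive semidefinite, interpolating between them gives
\begin{align}
\log\det(\sigma^2+\Gamma)\geq\log\det(\sigma^2+\Gamma_0)-\sigma^{-2}\sqrt{2D}\,\|\Gamma-\Gamma_0\|_{\HS}\geq-CQ^{-20}D .
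\end{align}
For the quadratic form, we use $(y,(\sigma^2+\Gamma)^{-1}y)\geq2(y,u)-(u,(\sigma^2+\Gamma)u)$ with
\begin{align}
a=\tfrac12\langle v,(H_0-x_0)v\rangle,\qquad t=x_0+a,\qquad u=(H_0-t)v .
\end{align}
Then $|a|\leq2Q$, $|u|\leq6Q$, $\|u\|_4\leq5Q\|v\|_4$, and $\langle v,u\rangle=a+O(Q^{-19})$ is real. Together with \eqref{formBound}, these give
\begin{align}
(y,u)=|u|^2+a^2+O(Q^{-18}),\qquad (u,(\sigma^2+\Gamma)u)=|u|^2+a^2+O(Q^{-18}).
\end{align}
Substituting in \eqref{annealed}, we conclude that
\begin{align}
\EE[\mathbf{1}_{\cE}\,p_H(v)]\leq\Big(\frac D\pi\Big)^D\exp\Big(D\big[2U(z)-|(H_0-t)v|^2-(t-x_0)^2+CQ^{-18}\big]\Big), \label{pointwise}
\end{align}
where $t=t(v)$ and $|t|\leq4Q$. Moving $t$ by $\delta\leq1$ changes the bracket by $O(Q\delta)$. After enlarging $C$, we may therefore round $t(v)$ to the grid $\kappa\mathbb{Z}$.

\medskip\noindent\emph{Step 3: Comparison with the Gaussian wave.}
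By Proposition~\ref{prop:free}, $x\mapsto\Re\omega(x+i\kappa)$ is an increasing bijection of $\mathbb{R}$. Given $t$, let $z_t=x_t+i\kappa$ be the point with $\Re\omega(z_t)=t$. The wave $W_{z_t}$ has density
\begin{align}
q_t(v)=\Big(\frac D\pi\Big)^D\exp\Big(D\Big[\int\log|x-\omega(z_t)|^2d\mu(x)-|(H_0-t)v|^2-(\Im\omega(z_t))^2|v|^2\Big]\Big).
\end{align}
Using \eqref{potential}, the identity $\Re m(z_t)=t-x_t$, and $\partial_xU=-\Re m$, we compute
\begin{align}
&2U(z)-(t-x_0)^2+(\Im\omega(z_t))^2-\int\log|x-\omega(z_t)|^2d\mu(x)\notag\\
&\qquad=2U(z)-2U(z_t)+(t-x_t)^2-(t-x_0)^2+O(\kappa)=-J(t)+O(\kappa),
\end{align}
where
\begin{align}
J(t)=2\int_{\Re z}^{x_t}\big(t-\Re\omega(x+i\kappa)\big)\,dx\geq0 .
\end{align}
For $v\in\mathcal{T}$ and any real $t$, the right side of \eqref{pointwise} is thus at most
\begin{align}
\exp\big(-DJ(t)+CQ^{-18}D\big)\,q_t(v). \label{compare}
\end{align}

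Put $t_*=\Re\omega(z)$, so that $q_{t_*}$ is the density of $W_z$. If $|t(v)-t_*|<Q^{-7}$, we replace $t(v)$ by $t_*$ in \eqref{pointwise}, at a cost of $O(Q^{-6})$ in the bracket. If $|t-t_*|\geq Q^{-7}$, then Proposition~\ref{prop:free} gives $|t-\Re\omega(x+i\kappa)|\geq Q^{-7}/2$ whenever $|x-\Re z|\leq Q^{-9}/6$. By monotonicity, $J(t)\geq Q^{-16}/6$ in this case. There are at most $9Q/\kappa$ grid values of $t$, and each $q_t$ has integral one. So every Borel set $\mathcal{S}\subseteq\mathcal{T}$ satisfies
\begin{align}
\EE\Big[\mathbf{1}_{\cE}\int_{\mathcal{S}}p_H\Big]\leq e^{CQ^{-6}D}\,\PP\{W_z\in\mathcal{S}\}+e^{-Q^{-16}D/7}. \label{setBound}
\end{align}

We apply this to
\begin{align}
\mathcal{S}_z=\Big\{v\in\mathcal{T}:\ \max_{F\in\cF}|F(v)-\EE F(W_z)|\geq\frac1{2Q}\Big\}.
\end{align}
Since $\|R(z)\|\leq2Q$, Gaussian concentration gives $\PP\{W_z\in\mathcal{S}_z\}\leq2|\cF|\exp(-D/(16Q^4))$. The right side of \eqref{setBound} is then at most $\exp(-Q^{-17}D)$. By Markov's inequality and a union bound, on $\cE$ and outside an event of probability $e^{-2Q}$,
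\begin{align}
\int_{\mathcal{S}_z}p_H\leq\exp(-Q^{-18}D)\qquad\text{for all }z\in\Lambda'+i\kappa. \label{upper}
\end{align}

\medskip\noindent\emph{Step 4: An atypical eigenvector contradicts \eqref{upper}.}
With probability at least $1-4e^{-2Q}\geq1-e^{-Q}$, none of the exceptional events above occurs. Suppose that, nevertheless, \eqref{mainIneq} fails for a unit eigenvector $\psi$ with eigenvalue $\lambda\in\cB_Q$. Choose $z\in\Lambda'+i\kappa$ with $|\Re z-\lambda|\leq\eta$. By \eqref{flat},
\begin{align}
|(H-z)\psi^\flat|\leq\kappa+\eta+5Q\sqrt{2Q^3\eta}\leq2\kappa. \label{quasi}
\end{align}

A vector $w$ with density $p_H$ has $\EE|w|^2=\sigma^2\kappa^{-1}\Im\tau(G(z))\leq2\kappa^{1/2}$. Its covariance is at most $\kappa^{-1/2}\,\I/D$. By \eqref{fourth} and Markov's inequality, $p_H$ gives mass at least $\frac12$ to the symmetric set
\begin{align}
\mathcal{K}=\big\{w:\ |w|^2\leq8\kappa^{1/2},\ \ M\|w\|_4^4\leq8/\kappa\big\}.
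\end{align}
By \eqref{flat}, every $v\in\psi^\flat+\mathcal{K}$ satisfies $|v-\psi|\leq3Q^{-20}$ and belongs to $\mathcal{T}$. Also $\EE|W_z-W_\lambda|\leq\|R(z)-R(\lambda)\|\leq CQ^4\kappa$. Hence $\psi^\flat+\mathcal{K}\subseteq\mathcal{S}_z$. On the other hand, averaging \eqref{pH} at the points $\psi^\flat\pm w$ and using \eqref{quasi} gives
\begin{align}
\int_{\psi^\flat+\mathcal{K}}p_H\geq\exp\Big(-\frac{D}{\sigma^2}|(H-z)\psi^\flat|^2\Big)\int_{\mathcal{K}}p_H\geq\frac12\exp(-4Q^{-40}D).
\end{align}
This contradicts \eqref{upper}, and the theorem follows.
\end{proof}

\subsection{Entanglement across Arbitrary Cuts}

By a cut we mean a unitary identification $\cH\simeq\mathbb{C}^{d_A}\otimes\mathbb{C}^{d_B}$ with $d_A\leq d_B$. It need not be the one used to define $V$. Write $s^A(x)\in\mathbb{R}^{d_A}$ for the ordered Schmidt coefficients of $x$ across this cut, and $\rho_A(x)$ for its reduced density matrix.

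\begin{corollary}\label{cor:cuts}
Assume \eqref{hyp}, and fix a list of at most $D$ cuts. With probability at least $1-e^{-Q}$, for every cut in the list and every unit eigenvector $\psi$ with eigenvalue $\lambda\in\cB_Q$,
\begin{align}
\big|s^A(\psi)-\EE s^A(W_\lambda)\big|&\leq\frac2Q, \label{corSchmidt}\\
\big|S_A(\psi)-\EE S_A\big(W_\lambda/|W_\lambda|\big)\big|&\leq\frac{C\log D}{Q}. \label{corEntropy}
\end{align}
For the cuts with $d_A\leq d_B/Q^6$, we also have
\begin{align}
\tr\big|\rho_A(\psi)-\EE\rho_A(W_\lambda)\big|\leq\frac6Q, \label{corTrace}
\end{align}
where the left side denotes the trace norm.
\end{corollary}

\begin{remark}
For qubits, the list may contain every subset of at most half of the sites. Inequality \eqref{corTrace} is then subsystem thermalization in trace norm, in the sense of \cite{dll} but with inverse polynomial error. It holds for all subsystems of up to $n/2-O(\log n)$ qubits.
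\end{remark}

\begin{proof}
We place three kinds of functions in $\cF$ for each cut. First, $s^A$ is $1$-Lipschitz by Mirsky's inequality. We include $x\mapsto\langle u,s^A(x)\rangle$ for $u$ in a $\frac12$-net of the unit sphere of $\mathbb{R}^{d_A}$, which gives \eqref{corSchmidt}.

Second, $S_A$ is $C\log D$-Lipschitz on the unit sphere \cite[Lemma III.2]{hlw}. We extend it to $\cH$ with the same constant, normalize, and include it. By \eqref{waveNorm}, $\EE\big|W_\lambda-W_\lambda/|W_\lambda|\big|\leq Q/\sqrt D$, and \eqref{corEntropy} follows.

Third, if $d_A\leq d_B/Q^6$, let $O$ range over a $\frac12$-net of the Hermitian contractions on $\mathbb{C}^{d_A}$. The function $\tr(O\rho_A(x))$ is $2$-Lipschitz on the sphere, and we treat it in the same way. This gives $|\tr O(\rho_A(\psi)-\EE\rho_A(W_\lambda))|\leq3/Q$ on the net, and hence \eqref{corTrace}.

In total we have used at most $D\big(5^{\sqrt D}+1+5^{D/Q^6}\big)\leq\exp(D/Q^5)$ functions.
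\end{proof}

\begin{example}[Two Systems Joined by a Random Coupling]
Let $H_0=H_A+H_B$, where the summands act on the two sides of a cut and have eigenvalues $a_i$ and $b_j$. In the product eigenbasis,
\begin{align}
(W_\lambda)_{ij}=\frac{\xi_{ij}}{\sqrt D\,\big(a_i+b_j-\omega(\lambda)\big)} .
\end{align}
So Theorem~\ref{thm:main} establishes \eqref{ansatz} for every bulk eigenvector, with the Lorentzian window $P(x)=D^{-1}|x-\omega(\lambda)|^{-2}$.
\end{example}

\subsection{Beyond nonlocal couplings}

The Lorentzian shape reflects the asymptotic freeness of $V$ and $H_0$. For a sum of local terms along a large boundary, Murthy and Srednicki \cite{murthy} predict a Gaussian window instead. Our method does not reach such couplings. Step~2 needs $Vv$ to have a nearly isotropic Gaussian law on $\cH$, and this requires about $D$ or more random parameters. The method also says nothing about eigenvalues at which the density of $\nu$ is exponentially small, such as those of a spin system at finite temperature.

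\section{Huang's Formula for Weakly Perturbed Spin Chains}\label{sec:Huang}

Consider a chain of $n$ qubits with $n$ even, and let $V$ couple its two halves, so that $N=M=2^{n/2}$. Let $A$ consist of the first $\ell$ qubits and $B$ of the others. We assume either that $\ell=n/2$, in which case $f=1/2$, or that $\ell/n\to f\in(0,1/2)$. Let $K=K_n$ be a Hamiltonian such that
\begin{align}
\tau(K^2)=1,\qquad\|K\|_\pi\leq n,\qquad\|K-K_A-K_B\|\to0, \label{chain}
\end{align}
where $K_A$ and $K_B$ are Hermitian operators on $A$ and $B$ whose spectral distributions converge weakly to $N(0,f)$ and $N(0,1-f)$.

After centering and normalization, these conditions hold for every translation-invariant nearest-neighbor chain whose energy variance is of order $n$, integrable or not. The bonds across the cut have norm $O(n^{-1/2})$, and the Gaussian limits are the central limit theorem for the density of states \cite{hmh,klw}.

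With $Z$ a standard real Gaussian variable, define
\begin{align}
\Delta_f(E)=\frac f2(E^2-1)-\frac12\log(1-f)+\mathbf{1}_{\{f=1/2\}}\Big(\frac{|E|}{\sqrt{2\pi}}+\frac12\EE e^{-|EZ|}\Big). \label{Delta}
\end{align}
Huang found this function as the entropy deficit of random states with fixed magnetization \cite[Appendix B]{huang2019}. The next theorem shows that it governs actual eigenstates.

\begin{theorem}\label{thm:huang}
Let $K$ be as above, and let $V$ be a random coupling with $k\geq n^{2C_0}$ terms. For each $g>0$ there are a continuous function $\Delta_{f,g}$ and a number $\overline\Delta_{f,g}$, depending only on $f$ and $g$, such that the following hold in probability as $n\to\infty$.
\begin{enumerate}
\item[(a)] For each $E_0$, uniformly over unit eigenvectors $\psi$ of $K+gV$ with eigenvalue $|E|\leq E_0$,
\begin{align}
S_A(\psi)=\ell\log2-\Delta_{f,g}(E)+o(1).
\end{align}
\item[(b)] The average of $S_A$ over any orthonormal eigenbasis of $K+gV$ is $\ell\log2-\overline\Delta_{f,g}+o(1)$.
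\end{enumerate}
As $g\to0$, we have $\Delta_{f,g}\to\Delta_f$ locally uniformly, and
\begin{align}
\overline\Delta_{f,g}\to-\frac12\log(1-f)+\frac2\pi\,\mathbf{1}_{\{f=1/2\}} . \label{huangLimit}
\end{align}
\end{theorem}

Thus \eqref{huang} holds when $n\to\infty$ and then $g\to0$. In the same limit, every eigenstate at the center of the spectrum has half-chain deficit $\Delta_{1/2}(0)=\frac14+\frac12\log2\approx0.597$, compared with Page's $\frac12$.

\begin{proof}
We apply Corollary~\ref{cor:cuts} with $H_0=K/g$, $\lambda=E/g$ and $Q=n^2$. The error in \eqref{corEntropy} is then $O(1/n)$. For $x\in\cH$, let $\chi_x$ be the empirical distribution of the $d_A$ numbers $d_As_j^A(x)^2$. The deficit of a unit vector is
\begin{align}
\delta(x):=\ell\log2-S_A(x)=\int t\log t\,d\chi_x(t)\in[0,n].
\end{align}

\medskip\noindent\emph{The limit at fixed $g$.}
Let $\varphi$, $\alpha$ and $\beta$ be the densities of $N(0,1)$, $N(0,f)$ and $N(0,1-f)$. Let $\varphi_g$ be the density of the free convolution of $N(0,1)$ with the semicircle law of variance $g^2$. Write $m_g$ for its Stieltjes transform and $\omega_g(E)=E+g^2m_g(E)$. Since $\int(x-u)^{-2}\varphi(x)\,dx=\infty$ for all real $u$, Biane's description of the density \cite{biane} shows that $\varphi_g$ is continuous and everywhere positive.

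The spectral distribution of $K$ tends to $N(0,1)$, so $g\,\omega(z/g)\to\omega_g(z)$ on the upper half-plane. The convergence is locally uniform up to the real axis. Indeed, Proposition~\ref{prop:free} gives equicontinuity first for $\Im m$, and then for $m$ because the limit of $\Im m$ is positive. It follows that $\EE|W_\lambda-W'|^2\to0$ uniformly for $|E|\leq E_0$, where
\begin{align}
W'=D^{-1/2}g\,\big(K_A+K_B-\omega_g(E)\big)^{-1}\xi .
\end{align}
Both vectors have covariance $O(1/D)$, so the second moments of $\chi_{W_\lambda}$ and $\chi_{W'}$ have bounded means by \eqref{fourth}. The derivative of $s\mapsto s^2\log s^2$ is $O(1+s^2)$. Mirsky's inequality, the Cauchy--Schwarz inequality and \eqref{waveNorm} now give
\begin{align}
\EE\,\delta\big(W_\lambda/|W_\lambda|\big)=\EE\int t\log t\,d\chi_{W'}(t)+o(1). \label{reduce}
\end{align}

In the product eigenbasis of $K_A$ and $K_B$, the matrix $W'$ has independent entries with variances $D^{-1}P_g(a_i+b_j)$. Here $P_g(x)=g^2|x-\omega_g(E)|^{-2}$, which is the Poisson kernel at $\omega_g(E)$ divided by $\varphi_g(E)$. Let $c=\lim d_A/d_B\in\{0,1\}$. The usual moment expansion for Gaussian matrices with a bounded continuous variance profile gives
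\begin{align}
\EE\int t^p\,d\chi_{W'}\to\sum_Tc^{\,j(T)-1}I_T,\qquad
I_T=\int\prod_{uv\in T}P_g(a_u+b_v)\prod_u\alpha(a_u)\,da_u\prod_v\beta(b_v)\,db_v . \label{trees}
\end{align}
The sum is over rooted plane trees with $p$ edges. The index $u$ runs over the $j(T)$ vertices of even depth, $v$ runs over those of odd depth, and $0^0=1$.

Integrating out leaves shows that $I_T\leq(C_f/\varphi_g(E))^p$, and there are at most $4^p$ trees. So the limits in \eqref{trees} are the moments of a law $\chi_{g,E}$, of mean one, supported in $[0,4C_f/\varphi_g(E)]$. Define
\begin{align}
\Delta_{f,g}(E)=\int t\log t\,d\chi_{g,E}(t),\qquad\text{so that}\quad 0\leq\Delta_{f,g}(E)\leq\log\frac{4C_f}{\varphi_g(E)}. \label{Dfg}
\end{align}
The moments depend continuously on $E$, and \eqref{trees} holds along any convergent sequence of energies. Part (a) follows from \eqref{corEntropy} and \eqref{reduce}.

\medskip\noindent\emph{The average over all eigenstates.}
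By Proposition~\ref{prop:resolvent}, the spectral distribution of $K+gV$ converges in probability to $\varphi_g$. So (b) will follow from (a), with $\overline\Delta_{f,g}=\int\Delta_{f,g}\,\varphi_g$, once the deficits are shown to be uniformly integrable. We work on the event $\cE$ from the proof of Theorem~\ref{thm:main}, and we assume that $\tau(H^2)\leq C_g$, where $H=H_0+V$. Both hold with probability tending to one, the latter by \eqref{conc}.

Let $1/Q\leq s\leq1$. Suppose that $x\in\Lambda$ is within $\kappa$ of a real point where $\Im m\leq s$. Since $(\Im m)^3$ is $\frac32$-Lipschitz, \eqref{eventE} gives $\Im\tau(G(x+i\kappa))\leq3s$. The interval $[x-\kappa,x+\kappa]$ then contains at most $6\kappa sD$ eigenvalues of $H$. We use this estimate to cover $[-s^{-1/3},s^{-1/3}]$, and Chebyshev's inequality outside it. The result is
\begin{align}
\frac1D\,\#\{\text{eigenvalues }\lambda\text{ of }H\text{ with }\Im m(\lambda)\leq s\}\leq C_g\,s^{2/3}. \label{count}
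\end{align}
In particular, eigenvalues outside $\cB_Q$ contribute $O(nQ^{-2/3})=o(1)$ to the average deficit. For unit $x$, Jensen's inequality gives $\delta(x)\leq\log\int t^2d\chi_x$. Combining this with \eqref{fourth}, \eqref{waveNorm} and \eqref{corEntropy}, we find that
\begin{align}
\delta(\psi)\leq\log\big(1+8(\Im m(\lambda))^{-4}\big)+o(1)
\end{align}
uniformly for $\lambda\in\cB_Q$. Together with \eqref{count}, this is the required uniform integrability.

\medskip\noindent\emph{The limit $g\to0$.}
Since $|\omega_g(E)-E|\leq g$, the Poisson kernel at $\omega_g(E)$ concentrates at $E$. Its integral against $\varphi$ is $\varphi_g(E)$. Locally uniformly in $E$, we therefore have $\varphi_g(E)\to\varphi(E)$ and
\begin{align}
I_T\to\varphi(E)^{-p}\int\alpha(a)^{j(T)}\,\beta(E-a)^{p+1-j(T)}\,da .
\end{align}
The supports of the laws $\chi_{g,E}$ stay bounded, so $\Delta_{f,g}(E)$ converges to the integral of $t\log t$ against the law with the limiting moments. Write $\gamma(a)=\alpha(a)\beta(E-a)/\varphi(E)$, which is the density of $N(fE,f(1-f))$.

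If $f<1/2$, only the tree with $j(T)=1$ contributes. The limit is the law of $\beta(E-a)/\varphi(E)$ when $a$ has density $\alpha$, and
\begin{align}
\Delta_{f,g}(E)\to\int\gamma\log\frac\gamma\alpha=\frac f2(E^2-1)-\frac12\log(1-f).
\end{align}

If $f=1/2$, let $h_-(a)\leq h_+(a)$ be the two numbers $\alpha(a)$ and $\beta(E-a)$ in increasing order. For $0<r\leq1$, the Marchenko--Pastur law of mean one and ratio $r$ has moments $\sum_Tr^{j(T)-1}$, and it integrates $t\log t$ to $r/2$ \cite{page}. The number of trees with $j(T)=j$ is symmetric under $j\mapsto p+1-j$. Apart from an atom at zero, the limit is thus a mixture with weights $h_-(a)\,da$ of Marchenko--Pastur laws of ratio $h_-/h_+$, dilated by $h_+/\varphi(E)$. Consequently,
\begin{align}
\Delta_{1/2,g}(E)\to\int\gamma(a)\Big(\log\frac{h_+(a)}{\varphi(E)}+\frac{h_-(a)}{2h_+(a)}\Big)da .
\end{align}
Under $\gamma$ we may write $a=(E+Z)/2$. Then $h_+=\pi^{-1/2}e^{-(|E|-|Z|)^2/4}$ and $h_-/h_+=e^{-|EZ|}$, so the integral equals $\Delta_{1/2}(E)$.

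It remains to prove \eqref{huangLimit}. By \eqref{Dfg} and the Cauchy--Schwarz inequality,
\begin{align}
\int_{|E|>E_0}\Delta_{f,g}\,\varphi_g\leq C_f'\int_{|E|>E_0}\varphi_g^{1/2}\leq C_f'\Big(\frac{2(1+g^2)}{E_0}\Big)^{1/2}.
\end{align}
Hence $\overline\Delta_{f,g}\to\int\Delta_f\,\varphi$. The first term of \eqref{Delta} has Gaussian mean zero. The two terms in parentheses have means
\begin{align}
\frac{\EE|Z|}{\sqrt{2\pi}}=\frac1\pi\qquad\text{and}\qquad\frac1\pi\int_0^\infty\!\!\int_0^\infty e^{-(x+y)^2/2}\,dx\,dy=\frac1\pi,
\end{align}
which gives \eqref{huangLimit}.
\end{proof}

\section*{Appendix: Proof of Propositions \ref{prop:free}, \ref{prop:mixing} and \ref{prop:resolvent}}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The imaginary part of the equation $m=\int(x-\omega)^{-1}d\mu$ gives $\int|x-\omega|^{-2}d\mu=\Im m/\Im\omega<1$. Hence $|m|\leq1$, and $b=\int(x-\omega)^{-2}d\mu$ satisfies $|b|<1$. Differentiating the same equation gives $\omega'=1/(1-b)$ and $m'=b/(1-b)$. Moreover,
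\begin{align}
\Re(1-b)\geq\int\Big(\frac1{|x-\omega|^2}-\Re\frac1{(x-\omega)^2}\Big)d\mu=2\int\Big(\Im\frac1{x-\omega}\Big)^2d\mu\geq2(\Im m)^2 .
\end{align}
This proves the claims about $\omega'$ and $m'$, and the last two sentences of the proposition follow from them. Finally, $\int\log(\omega-x)\,d\mu(x)+m^2/2$ and $\int\log(z-x)\,d\nu(x)$ both have derivative $-m$, and their difference vanishes at infinity. Taking real parts gives \eqref{potential}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
We use the matrix Hoeffding inequality \cite{tropp}: the average of $k$ independent centered $d\times d$ matrices, each of norm at most $b$, has norm greater than $u$ with probability at most $2d\exp(-ku^2/(8b^2))$.

The operators $B\mapsto Y_iBY_i-\tau(B)\I$ are independent and centered. They have norm at most $5$, both for $|\cdot|$ and for $\|\cdot\|$. Taking $d=M^2$ gives the Hilbert--Schmidt condition, and taking $d=M$ gives the condition for $B=\I$.

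Now let $B_w=\tau_1((H_0-w)^{-1})$ with $\Im w\geq\varepsilon$. If $|w|\geq6/\varepsilon$, then $\|B_w\|\leq\varepsilon/5$ and the condition holds automatically. On the remaining region, $\|B_w\|\leq1/\varepsilon$ and $w\mapsto\Psi_0(B_w)$ is $5\varepsilon^{-2}$-Lipschitz. It suffices to apply the inequality with $b=5/\varepsilon$ and $u=\varepsilon/2$ at the $O(\varepsilon^{-8})$ points of a net of mesh $\varepsilon^3/10$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
For any deterministic operator $T$ on $\cH$, we have $\EE[VTV]=\I\otimes\Psi(\tau_1(T))$. In particular $\|\EE V^2\|\leq2$, and the bound on $\|V\|$ is the tail inequality for matrix Gaussian series \cite{tropp}.

Let $\mathcal{G}$ be the $k\times k$ matrix with entries $k^{-1}\tr(Y_iY_j)$. Its Hilbert--Schmidt norm equals that of $\Psi$, which is at most $1+\varepsilon M$. Therefore
\begin{align}
\|V\|_{\HS}^2=\sum_{i,j}\mathcal{G}_{ij}\tr(X_iX_j)\leq(1+\varepsilon M)\sum_i|X_i|^2\leq2\varepsilon\sum_i\big|\sqrt N X_i\big|^2 .
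\end{align}
So $V$ is the image of a standard real Gaussian vector under a linear map of norm at most $\sqrt{2\varepsilon}$. This yields \eqref{conc}, and also $v^2\leq2\varepsilon$ in Lemma~\ref{lem:BBvH}.

For \eqref{meanG}, we absorb the error into the spectral parameter, following Haagerup and Thorbj{\o}rnsen \cite{ht}. Put $Z=z-\I\otimes\Psi_0(\tau_1(R(z)))$. Since $\Im\omega(z)\geq y$, the mixing property gives $\|Z-z\|\leq\varepsilon$, and hence $\Im Z\geq y/2$. By construction,
\begin{align}
-R(z)^{-1}=z+m(z)-H_0=Z-H_0+\EE[VR(z)V].
\end{align}
As $\Im R(z)>0$, uniqueness implies $R(z)=\mathcal{M}(Z)$. Lemma~\ref{lem:BBvH} gives $\|\EE(H-Z)^{-1}-R(z)\|\leq C\varepsilon y^{-5}$. The resolvent identity gives $\|(H-Z)^{-1}-G(z)\|\leq2\varepsilon y^{-2}$, and the two bounds together prove \eqref{meanG}.
\end{proof}

\end{document}
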